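# Polynomial-Time Quantization on Complex Grassmann Manifolds of Arbitrary Dimensions and MIMO Communications with Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that the distortion rate limit of the complex Grassmann manifold can be approached in polynomial time, for arbitrary dimensions $n$ and $p$. The usual achievability argument stores and searches a random codebook whose size is exponential in the manifold dimension $t=2p(n-p)$. The quantizer constructed here has polynomial storage and deterministic polynomial-time encoding and decoding. At any fixed rate per dimension, it spends $O(t^{20/21}\log^4 n)$ more bits than the optimal quantizer, and its worst-case distortion is at most the optimal average distortion. The main tool is a general theorem that reduces channel simulation to the evaluation of two posterior means, with sublinear overhead and no product structure. As an application, one efficient codebook delivers asymptotically optimal received power in a Multiple-Input Multiple-Output (MIMO) system with finite rate feedback, for any number of beams and every isotropic fading law.

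## I. Introduction

The *Grassmann manifold* $\mathcal G_{n,p}=\mathcal G_{n,p}(\mathbb C)$, $1\le p<n$, consists of the $p$-dimensional subspaces of $\mathbb C^n$. Its real dimension is $t=2p(n-p)$. In a MIMO system with $n$ transmit antennas and $p$ beams, the feedback message names a point of this manifold. The receiver therefore solves a new quantization problem whenever the channel changes.

A plane is identified with its orthogonal projector. The chordal distance is then given by
$$d_c^2(P,Q)=p-\operatorname{tr}(PQ).$$
Let $\mu$ be the invariant probability measure and $B(\delta)$ a closed ball of radius $\delta$. The distortion rate function is
$$D^*(K)=\inf_{|\mathcal C|=K}\ \mathrm E_{P\sim\mu}\Big[\min_{Q\in\mathcal C}d_c^2(P,Q)\Big].$$
A code of covering radius $\delta$ obeys the volume bound
$$|\mathcal C|\ge 1/\mu(B(\delta)).\tag{1}$$

The value of $D^*(K)$ is well understood. Dai, Liu and Rider [1] compute the volume of small balls and obtain nearly matching bounds for large $K$. Larger balls are treated in [2], and large MIMO systems in [3]. Achievability in these works rests on random codes. At a fixed number of bits per dimension, such a code takes $2^{\Theta(t)}$ memory and search time.

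Efficient constructions are known in special settings. For $p=1$, cube-split [4] and trellis [5] quantizers exchange some distortion for speed. Polar codes [6] reach the information limits of compression and channel simulation for memoryless sources [7]–[9]. When $p\ll n$, one can treat a basis of the plane as a nearly Gaussian vector, since only $p^2$ of its dimensions are redundant. This reduction fails when $p$ is proportional to $n$.

General channel simulation is computationally hard [10]. Diffusion-based compression [11] divides it into small pieces, but each piece needs a search exponential in its information content and carries its own overhead [12]. Polar codes have also been combined with importance sampling for approximate simulation [13]. To our knowledge, no polynomial-time quantizer was known to approach $D^*(K)$ for arbitrary $n$ and $p$.

This paper constructs one, with a power saving in the overhead. As in [11], the encoder steers a stochastic localization process [14], [15] toward the reproduction. The new step is an exact splitting of the steering into two parts. The first is constant over long blocks, carries almost all the information, and is sent with a polar code. The second is adaptive, but is small enough to be sent by rejection sampling.

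Throughout, $\log$ has base 2, information is measured in bits, and the constants in $O(\cdot)$ are absolute. Running times count bit operations.

## II. Channel Simulation from Posterior Means

Let $(X,C)$ be a random pair, where $C$ takes values in a subset $\mathcal S$ of the unit sphere of $\mathbb R^N$. For $y\in\mathbb R^N$, define
$$a_x(y)=\frac{\mathrm E[Ce^{\langle y,C\rangle}\mid X=x]}{\mathrm E[e^{\langle y,C\rangle}\mid X=x]},\qquad b(y)=\frac{\mathrm E[Ce^{\langle y,C\rangle}]}{\mathrm E[e^{\langle y,C\rangle}]}.$$
The encoder observes $X$ and has a deterministic routine approximating $a_X$. The encoder and decoder both have one for $b$. They also share random bits independent of $X$.

**Theorem 1.** *Let $0<\zeta\le1/2$ and $\Lambda=\log(2N/\zeta)$. Suppose that $\mathcal S$ is covered by at most $2^d$ balls of radius $\zeta^2/N$, where $d\ge1$. The encoder can send a self-delimiting message of expected length at most*
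$$I(X;C)+O\big(d^{20/21}\Lambda^3\big),\tag{2}$$
*from which the decoder computes a vector $\hat C$. The protocol can be coupled with $(X,C)$ so that $\Pr(\|\hat C-C\|>\zeta)\le\zeta$. The expected number of bit operations and routine calls is polynomial in $N/\zeta$. Every call has polynomially bounded argument and inverse accuracy.*

**Example 1.** If $(X,\sqrt N C)$ consists of $N$ independent uses of a channel with outputs $\pm1$, then $d=N$ and both means are explicit. This is the setting of [8]. In Section III, by contrast, the coordinates of $C$ are dependent, $N=n^2$, and $d$ is of order $t$ up to a logarithm.

The proof uses two coding lemmas and two lemmas on a random walk.

### A. Two coding lemmas

Write $H_2$ for binary entropy. The first lemma simulates any sequence of bits at the price of a logarithmic factor. The method is close to that of [16].

**Lemma 1.** *Let $U_1,\dots,U_M$ be random bits whose conditional probabilities $\pi_j=\Pr(U_j=1\mid U_{<j})$ are rational and computable by the encoder. Let $\mathcal J\subset\{1,\dots,M\}$ be known to both sides, and put $D=\sum_{j\notin\mathcal J}\mathrm E[1-H_2(\pi_j)]$. Both sides can obtain the same exact sample of $U$ with a self-delimiting message of expected length at most*
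$$|\mathcal J|+(1+6D)(4+\lceil\log M\rceil).$$
*The expected number of evaluations of the $\pi_j$ is $O(M^2)$.*

*Proof.* The sample is built in segments. Given the accepted prefix, the encoder draws a trial continuation. It samples positions in $\mathcal J$ from their conditional laws and fills the others with fresh shared fair bits.

Let $\rho$ be the likelihood ratio of the target law to the trial law along this continuation. The trial stops when $\rho\notin(1/2,2)$ or position $M$ is reached. One step multiplies $\rho$ by at most 2, so the stopped value is below 4. Its mean under the trial law is 1.

The encoder accepts with probability $\rho/4$ and otherwise starts a new trial. The accepted segment has the target law, and the mean number of trials is 4. The encoder sends the trial number in unary, the end position, and the segment's bits in $\mathcal J$.

For $\rho\notin(1/2,2)$ one has $\rho\ln\rho-\rho+1\ge\rho/6$, and the left side is always nonnegative. Thus, given the prefix,
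$$\mathrm E_{\rm target}[\ln\rho]=\mathrm E_{\rm trial}[\rho\ln\rho-\rho+1]\ge\tfrac16\Pr\nolimits_{\rm target}\big(\rho\notin(1/2,2)\big).$$
The sum of $\ln\rho$ over the accepted segments has mean $D\ln2$. Hence the expected number of segments is at most $1+6D$. ∎

We next recall the polar transform [6]. Let $W$ be a symmetric binary-input channel, with uniform-input information $I(W)$ and Bhattacharyya parameter $z$. For $M$ a power of two, the inputs to $M$ copies of $W$ are a fixed invertible linear function of uniform bits $U_1,\dots,U_M$. The probability of $U_j$ given all outputs and $U_{<j}$ is computable in polynomial time. Let $I_j$ be the information these data give about $U_j$.

The corresponding $M$ channels are the leaves of a binary tree generated by $W\mapsto(W^-,W^+)$. The children satisfy $I(W^-)+I(W^+)=2I(W)$ and [6], [7], [17]
$$z^+=z^2,\qquad z^-\le z(2-z),\qquad 1-(z^-)^2\le(1-z^2)^2.\tag{3}$$
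The inequalities $4x(1-x)\le H_2(x)\le2\sqrt{x(1-x)}$ also give
$$1-z\le I(W)\le1-z^2.\tag{4}$$

The following estimate depends only on the total information, even when $M$ is much larger. It combines a potential function of the kind used in [17] with the repetition structure of low-capacity polar codes [18].

**Lemma 2.** *With $k=M(1-z^2)$,*
$$\sum_{j=1}^M\min(I_j,1-I_j)\le2k^{18/19}.$$

*Proof.* Put $f(z)=\sqrt{z(1-z^2)}$. By (4), $\min(I,1-I)\le f(z)$ for every channel. By (3),
$$f(z^+)+f(z^-)\le(\sqrt\alpha+\sqrt\beta)f(z),\qquad \alpha=z(1+z^2),\quad\beta=(2-z)(1-z^2).$$
Since $\alpha+\beta\le2$,
$$(\sqrt\alpha+\sqrt\beta)^2\le2(\alpha+\beta)-\frac{(\alpha-\beta)^2}{4}=4-(z^2-z+1)^2\le\frac{55}{16}<2^{9/5}.$$
Any full subtree with $M'$ leaves therefore contributes at most $(M')^{9/10}$.

If $k\le1$, the lemma follows from $\sum I_j\le k$. Otherwise let $w=1-z^2$ and $\vartheta=k^{-1/19}$. Let $r\le\log M$ be the least nonnegative integer with $2^rw\ge\vartheta$.

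A plus step at most doubles $w$, and a minus step replaces it by at most its square. The leaves with a minus among their first $r$ steps thus have total information at most
$$\sum_{l<r}M2^{-l-1}(2^lw)^2\le k\vartheta=k^{18/19}.$$
The other leaves form one subtree of size $M2^{-r}\le k^{20/19}$, which contributes at most $k^{18/19}$. ∎

### B. The random walk

Since the whole sphere has a covering of the required radius with $2^{O(N\Lambda)}$ balls, assume $d=O(N\Lambda)$. Let $\eta$ be the power of two in $(d^{-1/21}/8,\ d^{-1/21}/4]$. Let $\epsilon$ be a power of two within a factor 2 of $(\zeta/N)^{c}$, for a sufficiently large absolute constant $c$.

Divide the times $0,1,2,\dots$ into consecutive blocks. The length of the block starting at $\tau$ is the largest power of two not exceeding $\max(1,\eta^2\tau)$. Stop at the first block boundary $m\ge2N^2\zeta^{-3}\epsilon^{-2}$. There are $O(\Lambda/\eta^2)$ blocks, and $\log m=O(\Lambda)$. If $\tau(j)$ is the start of the block containing $j$, then $j\le(1+\eta^2)\tau(j)$. Put
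$$s=\frac{m\epsilon^2}{N}\in\Big[\frac{2N}{\zeta^3},\frac{5N}{\zeta^3}\Big],\qquad h=\frac{\epsilon^2}{2N\ln2},\qquad\theta=sN\epsilon.$$
The choice of $c$ ensures that $\epsilon\le\eta/4$, that $s\theta\le1$, and that $\theta/\zeta$ is below any required absolute constant.

Let $\tilde a_X$ and $\tilde b$ be dyadic approximations to the two means, with Euclidean error at most $\epsilon^2$ and coordinates in $[-1,1]$.

At time $j$, draw a fresh direction $G_j$ uniformly from $\{\pm e_1,\dots,\pm e_N\}$, followed by a sign $S_j$. Set
$$Y_j=\epsilon\sum_{l<j}S_lG_l,\qquad F_j=(G_l,S_l)_{l<j}.$$
Two laws for the signs will be compared.

- Under the *ideal law* $\mathbb P^*$, the mean of $S_j$ given $(X,C,F_j,G_j)$ is $\epsilon\langle C,G_j\rangle$.
- Under the *computable law* $\mathbb P$, the mean of $S_j$ given $(X,F_j,G_j)$ is $\epsilon\langle\tilde a_X(Y_j),G_j\rangle$.

Write $a_j^*=\mathrm E^*[C\mid X,F_j]$ and $b_j^*=\mathrm E^*[C\mid F_j]$.

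**Lemma 3.** *Given $X$, the two laws of $F_m$ are within $O(\theta)$ in total variation. For every $j\le m$,*
$$\mathrm E^*\|a_j^*-\tilde a_X(Y_j)\|+\mathrm E^*\|b_j^*-\tilde b(Y_j)\|=O(\theta).$$

*Proof.* Fix $X$ and let $\nu$ be the conditional law of $C$. Put $\Phi(y)=\int e^{\langle y,c\rangle}d\nu(c)$ and $d\nu_y=e^{\langle y,c\rangle}d\nu/\Phi(y)$. Define a law $\mathbb P'$ on $(F_j,C)$ by drawing $F_j$ from $\mathbb P$ and then $C$ from $\nu_{Y_j}$. Then
$$\frac{d\mathbb P^*}{d\mathbb P'}=\prod_{l<j}\frac{1+\epsilon S_l\langle C,G_l\rangle}{e^{\epsilon S_l\langle C,G_l\rangle}}\cdot\frac{\Phi(Y_{l+1})/\Phi(Y_l)}{1+\epsilon S_l\langle\tilde a_X(Y_l),G_l\rangle}.$$
By Taylor expansion, its natural logarithm is
$$\frac{\epsilon^2}2\sum_{l<j}\Big(\int\langle c,G_l\rangle^2d\nu_{Y_l}(c)-\langle C,G_l\rangle^2\Big)+O(m\epsilon^3).$$
Under $\mathbb P^*$, given $(C,F_l)$, both terms in the parentheses have mean $1/N$, because $c$ and $C$ are unit vectors. The summands are therefore bounded martingale differences. The logarithm has mean absolute value $O(\epsilon^2\sqrt m+m\epsilon^3)=O(\theta)$. This bounds the total variation distance $\mathrm E^*(1-d\mathbb P'/d\mathbb P^*)_+$.

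For any unit vector $w$ depending on $F_j$, the bounded variable $\langle w,C-a_X(Y_j)\rangle$ has mean zero under $\mathbb P'$. Its mean under $\mathbb P^*$ is thus $O(\theta)$. Choosing $w$ along $a_j^*-a_X(Y_j)$ proves the estimate for $a_j^*$. The same argument with the marginal law of $C$ in place of $\nu$, and $\tilde b$ in place of $\tilde a_X$, proves it for $b_j^*$. ∎

The steering that must be communicated is $u_j=\tilde a_X(Y_j)-\tilde b(Y_j)$. The next lemma shows that its energy is bounded by the mutual information and that it changes little within a block. Related estimates control discretization errors in diffusion sampling; see [19].

**Lemma 4.** *Under $\mathbb P$,*
$$h\sum_{j<m}\mathrm E\|u_j\|^2\le\min\{I(X;C),d\}+O(1),\qquad h\sum_{j<m}\mathrm E\|u_j-u_{\tau(j)}\|^2=O(\eta^2d).$$

*Proof.* Work first under $\mathbb P^*$. By Pinsker's inequality, the divergence between signs of means $\alpha$ and $\beta$ is at least $(\alpha-\beta)^2/(2\ln2)$. Let $\sigma_j=\mathrm E^*\|C-b_j^*\|^2$. The chain rule gives
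$$h\sum_{j<m}\mathrm E^*\|a_j^*-b_j^*\|^2\le I(X;F_m),\qquad h\sum_{j<m}\sigma_j\le I(C;F_m).$$
Since $X-C-F_m$ is a Markov chain, $I(X;F_m)\le\min\{I(X;C),I(C;F_m)\}$.

Round $C$ to a point $C'\in\mathcal S$ taking at most $2^d$ values, with $\|C-C'\|\le2\zeta^2/N$. The divergence between the ideal walks driven by $C$ and $C'$ is $O(s\|C-C'\|^2)=O(1)$. Consequently
$$I(C;F_m)\le H(C')+I(C;F_m\mid C')\le d+O(1).$$

The sequence $\sigma_j$ is nonincreasing and $\tau(j)\ge\lceil j/(1+\eta^2)\rceil$. Hence
$$\sum_{j=1}^{m-1}\sigma_{\tau(j)}\le\int_0^{m-1}\sigma_{\lceil x/(1+\eta^2)\rceil}\,dx\le(1+\eta^2)\sum_{j=1}^{m-1}\sigma_j.$$
Orthogonality of martingale increments now yields
$$h\sum_{j<m}\mathrm E^*\|b_j^*-b_{\tau(j)}^*\|^2=h\sum_{j<m}(\sigma_{\tau(j)}-\sigma_j)=O(\eta^2d).$$
The same bound holds for $a_j^*$, whose mean square error is nonincreasing and at most $\sigma_j$.

This proves both claims for $a_j^*-b_j^*$ under $\mathbb P^*$. All the vectors are bounded and $hm=O(s)$. By Lemma 3, passing to $u_j$ and then to $\mathbb P$ changes each sum by $O(s\theta)=O(1)$. This is absorbed because $\eta^2d\ge1/64$. ∎

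### C. Proof of Theorem 1

The shared randomness supplies the directions $G_j$ and, independently, a *mode* for each time. The mode is *shared* with probability $\epsilon$, *correcting* with probability $\eta$, and *polar* otherwise. A block of length $M$ starting at $\tau$ is processed in four steps.

*Step 1: rounding.* The encoder rounds the coordinates of $u_\tau$ toward zero, obtaining $v$. The permitted magnitudes are $0$ and $2(1-\eta)^l$, for $l=0,1,\dots$ up to the first magnitude below $(sN)^{-1/2}$. Thus
$$\|u_\tau-v\|^2\le\eta^2\|u_\tau\|^2+1/s.\tag{5}$$
It sends only the histogram of the magnitudes $|v_i|$. This takes $O(\Lambda^2/\eta)$ bits.

*Step 2: code design.* Consider a uniform direction $G$ and a sign $T$ of conditional mean $\epsilon\langle v,G\rangle$. The sign is uniform, and the channel $W:T\to G$ is symmetric. The histogram determines $W$ up to relabeling of its outputs.

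Using $O(\log 2M)$ shared random samples of the polar transform, both sides compute the same estimates of the $I_j$. By Hoeffding's inequality, each is within $1/4$ except with probability $1/M$. Let $\mathcal J$ contain the indices whose estimate is at least $1/2$. Lemma 2 gives
$$\mathrm E\Big[\sum_{j\in\mathcal J}(1-I_j)+\sum_{j\notin\mathcal J}I_j\Big]\le6k^{18/19}+1.\tag{6}$$

*Step 3: polar signs.* The target consists of signs $T_j$, one for each time in the block, which are independent given the directions and have means $\epsilon\langle v,G_j\rangle$. Apply Lemma 1 to their polar transform, with the set $\mathcal J$. Averaged over the directions, the quantity $D$ in that lemma is $\sum_{j\notin\mathcal J}I_j$. By (6), the expected cost given $v$ is at most
$$MI(W)+O\big(\Lambda(1+k^{18/19})\big).\tag{7}$$
A sign of mean $\alpha$ has divergence at most $(\alpha^2/2+\alpha^4)/\ln2$ from a fair sign. Also $z=\mathrm E\sqrt{1-\epsilon^2\langle v,G\rangle^2}$. It follows that
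$$MI(W)\le(1+8\epsilon^2)Mh\|v\|^2,\qquad k=O(Mh\|v\|^2).\tag{8}$$

*Step 4: advancing the walk.* The signs $S_j$ are defined in time order.

- At a polar time, $S_j=T_j$.
- At a shared time, both sides use shared randomness to draw $S_j$ with mean $\langle\tilde b(Y_j),G_j\rangle$.
- At a correcting time, $S_j$ has conditional mean
$$r_j=\frac\epsilon\eta\big\langle u_j-(1-\eta-\epsilon)v,\ G_j\big\rangle\in[-1,1].$$

Given the polar signs, directions, modes and shared-time randomness, the encoder can compute $r_j$ from the earlier correcting signs. It sends the correcting signs by Lemma 1 with $\mathcal J=\varnothing$. The decoder can then reconstruct the walk through the block.

*Law of the output.* Both applications of Lemma 1 are exact. Since $r_j$ depends only on polar signs before time $j$, the resulting law is the same as if all signs had been generated in time order. Averaging over the mode, the mean of $S_j$ given $(X,F_j,G_j)$ is
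$$\epsilon\langle\tilde b(Y_j),G_j\rangle+\eta r_j+(1-\eta-\epsilon)\epsilon\langle v,G_j\rangle=\epsilon\langle\tilde a_X(Y_j),G_j\rangle.$$
The walk therefore has law $\mathbb P$.

The decoder outputs $\hat C=Y_m/s$. Under $\mathbb P^*$, given $C$, the increments are independent with mean $\epsilon^2C/N$ and norm $\epsilon$. Hence $\mathrm E^*\|\hat C-C\|^2\le N/s\le\zeta^3/2$. Markov's inequality and Lemma 3 give the required coupling.

*Length of the message.* Write $v_j$ for the vector $v$ of the block containing $j$. Lemma 4 and (5) give
$$h\sum_j\mathrm E\|u_j-v_j\|^2=O(\eta^2d).$$
By the triangle inequality in $L^2$,
$$h\sum_j\mathrm E\|v_j\|^2\le\min\{I(X;C),d\}+O(\eta d).$$
Summing (7) over the blocks, with (8) and concavity of $k^{18/19}$, bounds the cost of the polar signs by
$$I(X;C)+O\Big(\eta d+\frac{\Lambda^2}{\eta^2}+\Lambda\Big(\frac\Lambda{\eta^2}\Big)^{1/19}d^{18/19}\Big).$$

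A sign of mean $r$ has divergence at most $r^2$ from a fair sign. The direction and mode at time $j$ are independent of $(u_j,v_j)$. The total expected divergence of the correcting signs is therefore at most
$$\frac{\epsilon^2}{\eta N}\sum_j\mathrm E\|u_j-v_j+(\eta+\epsilon)v_j\|^2=O(\eta d).$$
They cost $O(\Lambda\eta d+\Lambda^2/\eta^2)$ bits. The histograms cost $O(\Lambda^3/\eta^3)$ bits. Substituting $\eta=\Theta(d^{-1/21})$ proves (2).

Finally, $m$ and $1/\epsilon$ are polynomial in $N/\zeta$, and all probabilities used are rationals of polynomial bit length. This gives the complexity claim. ∎

## III. Quantization Bounds in Polynomial Time

Minimizing chordal distance to $P$ means maximizing $\operatorname{tr}(PQ)$. This section treats all linear objectives together. For a Hermitian matrix $\mathbf A$ and $R\ge0$, define
$$q_{\mathbf A}(R)=\max\big\{a:\ \mu\{Q:\operatorname{tr}(\mathbf AQ)\ge a\}\ge2^{-R}\big\}.$$
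This is the level that exhaustive search through $2^R$ random planes reaches with constant probability.

**Theorem 2.** *For all $1\le p<n$ and $0<\gamma\le1/2$, there are an integer*
$$\Delta=O\big(t^{20/21}\log^4(n/\gamma)\big)$$
*and a deterministic encoder and decoder with the following property. For every integer $R\ge0$ and every Hermitian $\mathbf A$ with $\|\mathbf A\|_{\rm op}\le1$, the encoder sends a self-delimiting message of at most $R+\Delta$ bits, and the decoded plane $Q\in\mathcal G_{n,p}$ satisfies*
$$\operatorname{tr}(\mathbf AQ)\ge q_{\mathbf A}(R)-\gamma.\tag{9}$$
*Both algorithms use one stored table, independent of $\mathbf A$ and $R$. Its size and their running times are polynomial in $n/\gamma$. A randomly drawn table works with probability at least $1-2^{-n}$.*

The encoder reads only $O(\log(n/\gamma))$ digits of each entry of $\mathbf A$. The decoder returns a basis with rational real and imaginary parts.

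Two properties of the manifold are needed. The first is a weak form of a result of Leake and Vishnoi [20]. Identify the Hermitian matrices isometrically with $\mathbb R^N$, $N=n^2$, and represent $Q$ by the unit vector $C=Q/\sqrt p$.

**Lemma 5.** *For $Q\sim\mu$, the map $b$ is 1-Lipschitz. For $\|y\|\le k$, it can be evaluated within $1/k$ in time polynomial in $n$ and $k$.*

*Proof.* The map is the gradient of $\Psi(y)=\ln\mathrm Ee^{\langle y,C\rangle}$. The Hessian is the covariance of a random unit vector and has norm at most 1. By finite differences, it suffices to evaluate $\Psi$ to inverse polynomial accuracy.

For real diagonal matrices $\alpha,\beta$, each with distinct entries, the Harish-Chandra–Itzykson–Zuber formula [21] states that
$$\int_{U(n)}e^{\operatorname{tr}(\alpha U\beta U^\dagger)}dU=\Big(\prod_{j=1}^{n-1}j!\Big)\frac{\det(e^{\alpha_i\beta_j})}{\prod_{i<j}(\alpha_i-\alpha_j)(\beta_i-\beta_j)}.$$
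Moving the spectra of $y$ and $C$ by at most $\kappa\le1$ in Euclidean norm changes $\Psi$ by at most $(k+2)\kappa$. We may therefore replace them by rational spectra with inverse polynomial gaps. The integral, the determinant entries and the denominator then all have polynomially bounded logarithms in absolute value. Polynomially many digits suffice to evaluate the formula to the required relative accuracy. ∎

The second property is convexity. Put $g=t/2$. For $Q\sim\mu$, the eigenvalues of the leading principal submatrices are uniformly distributed on a Gelfand–Tsetlin polytope $\mathcal K$ of dimension $g$ [22], [23]. The diagonal entries of $Q$ are affine functions of these eigenvalues. After diagonalizing $\mathbf A$, it follows that
$$\xi=\operatorname{tr}(\mathbf AQ)\ \text{ is distributed as an affine function of a uniform point of }\mathcal K.\tag{10}$$

We use (10) with Prékopa's theorem that marginals of log-concave functions are log-concave. The scaling argument in the next proof is familiar from [24].

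Let $\psi(\lambda)=\ln\mathrm Ee^{\lambda\xi}$ and $d\nu_\lambda=e^{\lambda\xi-\psi(\lambda)}d\mu$.

**Lemma 6.** *For $\lambda>0$, one has $\psi''(\lambda)\le g/\lambda^2$ and $\psi'(\lambda)\ge\max\xi-g/\lambda$. For $0<\zeta<1$ and $x=\sqrt g\,(1+2\ln(1/\zeta))$,*
$$\nu_\lambda\{\xi<\psi'(\lambda)-x/\lambda\}\le\zeta.$$

*Proof.* View $\mathcal K$ in $\mathbb R^g$ and write the affine function as $w\mapsto c_0+\langle c_1,w\rangle$. Then
$$\lambda^ge^{\psi(\lambda)}=\frac{e^{\lambda c_0}}{\operatorname{vol}\mathcal K}\int_{\lambda\mathcal K}e^{\langle c_1,w\rangle}dw.$$
The set $\{(\lambda,w):\lambda>0,\ w\in\lambda\mathcal K\}$ is convex, so the right side is log-concave in $\lambda$. This gives the bound on $\psi''$. Integrating it from $\lambda$ to infinity gives the bound on $\psi'$.

For $\omega=\lambda/(2\sqrt g)\le\lambda/2$, Taylor's theorem gives $\psi(\lambda-\omega)-\psi(\lambda)+\omega\psi'(\lambda)\le1/2$. The Chernoff bound on the stated probability is then $e^{1/2-x/(2\sqrt g)}=\zeta$. ∎

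*Proof of Theorem 2.* Round $\mathbf A$ to a Hermitian grid matrix $\mathbf A'$ with $\|\mathbf A-\mathbf A'\|_{\rm op}\le\gamma/(8n)$. There are $2^{O(n^2\log(n/\gamma))}$ possible results. Rounding changes every objective value and every quantile by at most $\gamma/8$. From now on, $\xi$, $\psi$ and $\nu_\lambda$ refer to $\mathbf A'$.

Let $\zeta=(\gamma/n)^{c'}$ for a sufficiently large absolute constant $c'$, and take $x$ from Lemma 6. Let $\lambda$ range over the positive multiples of $1/(4n^2)$ up to $2(g+x)/\gamma+1$.

*One randomized run.* Draw a Haar unitary $U$. Given $U$, let $Q'$ be distributed so that $U^\dagger Q'U\sim\nu_\lambda$. Apply Theorem 1 to $X=U$ and $C=Q'/\sqrt p$.

The marginal law of $Q'$ is $\mu$, so the decoder does not depend on $\mathbf A'$ or $\lambda$. Moreover,
$$a_U(y)=b\big(y+\lambda\sqrt p\,U\mathbf A'U^\dagger\big),\qquad I(X;C)=D_\lambda:=\frac{\lambda\psi'(\lambda)-\psi(\lambda)}{\ln2}.$$
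Lemma 5 supplies both routines, using only $O(\Lambda)$ digits of each entry of $U$.

A plane is determined by an orthonormal basis of itself or its complement. The smaller basis has $2n\min(p,n-p)\le2t$ real entries, so rounding them gives $d=O(t\Lambda)$. The expected message length is thus at most
$$\ell_\lambda=D_\lambda+O(t^{20/21}\Lambda^4).$$

Let the decoder also know the rounded $U$. It rotates $\hat C$ back and computes a rational approximation $Q$ to the top $p$-dimensional eigenspace. If $\|\hat C-C\|\le\zeta$, the matrix $\sqrt p\,\hat C$ has a spectral gap of at least $1/2$ there. The computation then takes polynomial time and gives $\|Q-U^\dagger Q'U\|_F=O(\sqrt p\,\zeta)$. The objective changes by $O(n\zeta)\le\gamma/4$.

Stop any run that exceeds $1/\zeta$ times its expected time bound. Call a run *good* if it finishes, uses at most $\ell_\lambda+1$ bits, and satisfies
$$\operatorname{tr}(\mathbf A'Q)\ge\psi'(\lambda)-x/\lambda-\gamma/4.\tag{11}$$
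By Markov's inequality, Theorem 1 and Lemma 6, a run is good with probability at least $1/(\ell_\lambda+1)-3\zeta$. Since $D_\lambda=O(n\lambda)$, we have $\ell_\lambda\le(n/\gamma)^{O(1)}\log^4(1/\zeta)$. For large enough $c'$, the probability is at least $\zeta$.

*The table.* A seed consists of a rounded $U$ and all the random bits available to one run, including the encoder's private bits. It has polynomial length. As in Newman's argument [25], store $O(n^2\Lambda/\zeta)$ independent seeds. By the union bound, with probability at least $1-2^{-n}$, every pair $(\mathbf A',\lambda)$ has a good seed.

The encoder tries every seed and every $\lambda$. Among the completed runs whose seed index and message together fit in $R+\Delta$ bits, it sends one with the largest $\operatorname{tr}(\mathbf A'Q)$.

*Choice of $\lambda$.* Put $a=q_{\mathbf A'}(R)$ and
$$\phi(\lambda)=\lambda\big(\psi'(\lambda)-a+\gamma/2\big).$$
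Then $\phi(0)=0$, and Lemma 6 gives $\phi(\lambda)\ge\lambda\gamma/2-g$. Since $|\xi|\le2p$, we have $\psi''\le\min(4p^2,g/\lambda^2)$ and hence $\phi'\le4n^2$. Some grid point therefore satisfies $x\le\phi(\lambda)\le x+1$.

At this point, the right side of (11) is at least $a-3\gamma/4$. The definition of $a$ gives $\psi(\lambda)\ge\lambda a-R\ln2$, so
$$D_\lambda\le R+(x+1)/\ln2=R+O(\sqrt t\,\Lambda).$$
The good run fits in $R+\Delta$ bits, including the $O(\Lambda)$ bits of its seed index. Undoing the rounding loses at most $\gamma/4$ and proves (9). ∎

The volume bound (1) and the distortion rate function can now be approached constructively.

**Corollary 1.** *For $0<\delta\le\sqrt p$, there is a code $\mathcal C\subset\mathcal G_{n,p}$ with*
$$\log|\mathcal C|\le\log\frac1{\mu(B(\delta))}+O\big(t^{20/21}\log^4(n+1/\delta)\big)$$
*whose encoder maps every plane to a codeword within distance $\delta$. Storage, encoding and decoding are polynomial in $n$ and $1/\delta$.*

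*Proof.* Let $V(r)=\mu(B(\sqrt r))$. Apply (10) with $\mathbf A=P$, and shrink $\mathcal K$ toward a point where the affine function attains its maximum $p$. This gives
$$V(\kappa r)\ge\kappa^gV(r),\qquad0\le\kappa\le1.\tag{12}$$
Take $\gamma=\min(\delta^2,1)/(2t)$ and $R=\lceil-\log V(\delta^2-\gamma)\rceil$. By (12), $R\le-\log V(\delta^2)+2$. By (9), $d_c^2(P,Q)\le\delta^2$. ∎

**Corollary 2.** *For every $K\ge1$, there is a quantizer using*
$$\log K+O\big(t^{20/21}\log^4(nK^{1/t})\big)$$
*bits whose squared chordal error is at most $D^*(K)$ on every input. Storage, encoding and decoding are polynomial in $n$ and $K^{1/t}$.*

*Proof.* If a code of size $K$ has average distortion $D$, Markov's inequality and the union bound give
$$KV\big((1+1/g)D\big)\ge1/(g+1).$$
By (12), $1/V(D)\le e(g+1)K$. Right continuity extends this to $D=D^*(K)$.

The volume formula of [1] states that $V(r)=V(1)r^g\le r^g$ for $r\le1$. With $r=(2K)^{-1/g}$, any $K$ balls of squared radius $r$ cover at most half the manifold. Thus $D^*(K)\ge\frac12(2K)^{-2/t}$. Apply Corollary 1 with $\delta^2=D^*(K)$. ∎

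In particular, for any rate up to $O(\log n)$ bits per dimension, the algorithms are polynomial in $n$. The excess rate is $O(t^{-1/21}\log^4n)$ bits per dimension, which tends to zero uniformly in $p$.

## IV. Application to MIMO Systems with Finite Rate Feedback

Consider a system with $n$ transmit antennas and any number of receive antennas. The receiver knows the channel matrix $\mathbf H$ and returns $R_{\rm fb}$ bits. The transmitter spreads its power equally over an orthonormal basis of the selected plane $Q$. Up to a fixed factor, the received signal power is $\operatorname{tr}(\mathbf HQ\mathbf H^\dagger)$.

For a competing codebook $\mathcal B$ searched exhaustively, define
$$\Gamma_{\mathcal B}(\mathbf H)=\mathrm E_U\Big[\max_{Q\in\mathcal B}\operatorname{tr}(\mathbf HUQU^\dagger\mathbf H^\dagger)\Big],$$
where $U$ is Haar distributed. Call a fading law *isotropic* if it is invariant under $\mathbf H\mapsto\mathbf HU$, as i.i.d. Rayleigh fading is. For such a law, $\mathrm E\,\Gamma_{\mathcal B}(\mathbf H)$ is exactly the mean received power of $\mathcal B$.

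**Corollary 3.** *Use Theorem 2 with $\gamma=1/(nR_{\rm fb})$, and suppose $R_{\rm fb}\ge\Delta+3$. With $R_{\rm fb}$ feedback bits and complexity polynomial in $n$ and $R_{\rm fb}$, the selected plane satisfies*
$$\operatorname{tr}(\mathbf HQ\mathbf H^\dagger)\ge\Big(1-\frac{\Delta+3}{R_{\rm fb}}\Big)\Gamma_{\mathcal B}(\mathbf H)\tag{13}$$
*for every $\mathbf H$ and every codebook $\mathcal B$ of size at most $2^{R_{\rm fb}}$.*

*Proof.* Write $R=R_{\rm fb}$. Assume $\mathbf H\ne0$ and scale it so that $\mathbf A=\mathbf H^\dagger\mathbf H$ has operator norm 1. By (10) and Prékopa's theorem, $a\mapsto\mu\{\xi\ge a\}$ is log-concave. Hence $q=q_{\mathbf A}$ is concave, and $q(0)\ge0$.

For $r\ge0$, the union bound shows that the maximum over the rotated codebook exceeds $q(R+r)$ with probability at most $2^{-r}$. Concavity gives $q(R+r)\le(1+r/R)q(R)$. Integrating the tail yields
$$\Gamma_{\mathcal B}(\mathbf H)\le(1+2/R)\,q(R).$$
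Theorem 2 achieves at least $q(R-\Delta)-\gamma\ge(1-\Delta/R)q(R)-\gamma$. Finally, $\Gamma_{\mathcal B}(\mathbf H)\ge(p/n)\operatorname{tr}\mathbf A\ge1/n$, so $\gamma\le\Gamma_{\mathcal B}(\mathbf H)/R$. These estimates give (13). ∎

At any fixed positive feedback rate per dimension, the factor in (13) is $1-O(t^{-1/21}\log^4n)$. One efficient codebook is therefore asymptotically optimal in received power for all isotropic fading laws. Since (13) holds for each $\mathbf H$, it also asymptotically matches the average performance of exhaustive random vector quantization under arbitrary antenna correlation.

With one beam or one receive antenna, the information rate is $\log(1+P_{\rm on}\operatorname{tr}(\mathbf HQ\mathbf H^\dagger))$, where $P_{\rm on}$ is the power per beam. This function of the received power is increasing, concave and zero at the origin. By Jensen's inequality, under isotropic fading the same fraction of the optimal information rate is achieved at every signal-to-noise ratio.

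For several beams, the approximation to the information rate in [1] depends on the codebook through the factor $1-D^*(K)/p$. Corollary 2 attains this factor with a vanishing excess rate per dimension.

## V. Conclusion

Exponential search and storage are unnecessary for asymptotically optimal quantization on complex Grassmann manifolds. A general channel simulation theorem gives polynomial-time codes that meet the volume bound and the distortion rate function with sublinear overhead, for arbitrary $n$ and $p$. The same codes are asymptotically optimal for received power in MIMO systems with finite rate feedback.

The result is asymptotic: the polynomials have high degree, and the exponent $20/21$ has not been optimized. Real Grassmann manifolds and the exact log-determinant objective for several beams are not covered, and the gap between the packing bounds of [1] is not addressed.
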